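\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ft}{\mathrm{foot}}

\title{A short proof that class automata capture XPath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{XPath, data trees, class automata, guidance systems}

\begin{document}

\begin{abstract}
Boja\'nczyk and Lasota proved that class automata recognize all unary queries of Regular XPath on data trees. We give a short proof of this theorem and of its combinatorial core, the existence of witness functions of bounded guidance width. One greedy rule replaces the normalization of queries and the induction over Ramseyan splits. The resulting width is polynomial in the number of types of the query.
\end{abstract}

\maketitle

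\section{Introduction}

This paper is about XPath on data trees. A data tree is a labeled tree with an equivalence relation $\sim$ on its nodes, which tells us when two nodes store the same value. XPath accesses this relation through tests of the form ``there are nodes $y_1\sim y_2$, suitably placed with respect to the current node $x$''.

Class automata were introduced by Boja\'nczyk and Lasota~\cite{BL12} as an extension of the data automata of~\cite{BDMSS11}. Such an automaton guesses a labeling of the tree, and then checks a regular condition once for each class of $\sim$. The main theorem of~\cite{BL12} is that class automata recognize every unary XPath query. The model has since been studied in connection with XPath satisfiability~\cite{BBFP12} and with two-variable logic~\cite{GMR26}.

Why is the theorem hard? To confirm that a test succeeds at $x$, the automaton must name the class responsible for $x$, and it has only finitely many labels. The solution in~\cite{BL12} is to draw a colored route from $x$ to one of $y_1,y_2$. One must then show that the routes can be chosen so that boundedly many colors suffice. This step takes over ten pages. The query is split according to the arrangement of its three nodes, and reduced in several stages to a query about one vertical path. That case is solved by induction over a forward Ramseyan split~\cite{Col07}, with three separate constructions in the induction step. We know of no other proof.

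We prove the same statements directly. The argument differs in three ways.

1. The query is not normalized. We use one property of it: seen from across an edge of the tree, the nodes fall into a bounded number $k$ of types.

2. There are no semigroups, splits or factorizations. Each node takes the first pair $y_1,y_2$ that works for it, and one rule decides which way it is sent. Two short counting arguments, Lemmas~\ref{lem:down} and~\ref{lem:up}, bound the congestion.

3. The number of colors is at most $43k^5$. This is singly exponential in the number of states of a deterministic tree automaton for the query. The construction in~\cite{BL12} gives a bound doubly exponential in the size of a semigroup for the normalized query.

The rule and its analysis are the contribution of this paper. Guidance systems, the statements of Theorems~\ref{thm:main} and~\ref{thm:width}, and the passage from the second theorem to the first are due to~\cite{BL12}. Two further ideas come from there. One case of their induction turns a route upwards when it collides with a route coming from far above, which is a precursor of our rule. Also, the greedy choice in Lemma~\ref{lem:legs} is a counting version of their argument for the ``trivial arrangement''. Lemma~\ref{lem:color} is the standard coloring of subtrees of a tree~\cite{Gav74}, used for a similar purpose in~\cite{BP22}. We reprove everything we need, except for the classical equivalence of logic and tree automata.

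\section{Preliminaries}

\para{Trees}
Trees are finite, nonempty, sibling-ordered and labeled by a finite alphabet. We write $x\le y$ if $x$ is an ancestor of $y$ or $x=y$. For two labelings $t,s$ of the same nodes, $t\otimes s$ is the labeling by pairs. A set of nodes is identified with a labeling by bits. A \emph{data tree} is a tree with an equivalence relation $\sim$ on its nodes, and a \emph{class} is an equivalence class of $\sim$.

\para{Binary trees}
In a \emph{binary} tree, a node has an optional left child and an optional right child. Every tree gives a binary tree on the same nodes, in which the left child is the first child and the right child is the next sibling. The edge relations of each of these two trees are definable in the other in monadic second-order logic (MSO).

\para{Regular queries}
A \emph{regular query} $\varphi[x_1,\dots,x_n]$ is an MSO formula that uses the labels and the child and next-sibling relations, but not $\sim$. It selects the tuples of nodes that satisfy it. We use the theorem that a language of trees is MSO-definable if and only if it is regular. For binary trees, regular means recognized by a deterministic bottom-up automaton~\cite{TW68,Don70}; for unranked trees see~\cite{Nev02}.

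\para{XPath}
As in~\cite{BL12}, XPath means Extended Regular XPath, whose queries are generated by two rules.
\begin{itemize}
\item An MSO formula without $\sim$, which may use previously built unary queries as additional predicates, is a query.
\item If $\varphi[x,y_1,y_2]$ is a query, then so are the unary queries
\[
\exists y_1\exists y_2\ \ y_1\sim y_2\wedge\varphi[x,y_1,y_2]
\qquad\text{and}\qquad
\exists y_1\exists y_2\ \ y_1\not\sim y_2\wedge\varphi[x,y_1,y_2].
\]
We call these \emph{data tests} over $\varphi$.
\end{itemize}

\section{Class automata}

A \emph{class automaton} with input alphabet $\Sigma$ consists of a work alphabet $\Gamma$, a regular tree language over $\Sigma\times\Gamma$ (the transducer), and a regular tree language over $\Gamma\times\{0,1\}$ (the class condition). It accepts $(t,\sim)$ if there is a labeling $s$ such that $t\otimes s$ is in the transducer and, for all classes $Y$, the tree $s\otimes Y$ is in the class condition.

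\para{Class formulas}
A \emph{class formula} has the form
\[
\exists Z_1\cdots\exists Z_n\ \ \forall Y\ \ (Y\text{ is a class}\Rightarrow\psi),
\]
where $\psi$ is an MSO formula without $\sim$. Free set variables are treated as part of the input labels. Every class formula defines the language of a class automaton: the transducer copies the input and guesses $Z_1,\dots,Z_n$, and the class condition is $\psi$. Up to equivalence, class formulas include all MSO formulas without $\sim$, and are closed under conjunction and existential set quantification.

\para{Main result}
The \emph{language} of a unary query consists of the data trees $(t\otimes X,\sim)$ in which $X$ is exactly the set of nodes selected in $(t,\sim)$.

\begin{theorem}[\cite{BL12}]\label{thm:main}
For each unary XPath query, some class automaton recognizes its language.
\end{theorem}

It is enough to handle a single data test.

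\begin{proposition}\label{prop:test}
The language of a data test over a regular query is defined by a class formula.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:test}]
Let $\phi_1,\dots,\phi_n$ be the unary queries that occur in the construction of the given query $\phi_n$, each listed after those it uses. Let $\delta_i$ say that $X_i$ is the set selected by $\phi_i$, when each earlier $\phi_j$ is read as membership in $X_j$. If $\phi_i$ comes from the first rule, then $\delta_i$ is an MSO formula without $\sim$. Otherwise Proposition~\ref{prop:test} applies. Hence
$\exists X_1\cdots\exists X_{n-1}\ \delta_1\wedge\dots\wedge\delta_n$
is equivalent to a class formula. It holds exactly when $X_n$ is the set selected by $\phi_n$.
\end{proof}

\subsection{Discussion of the proof}

Consider words, and think of a pair $y_1\sim y_2$ as an interval around $x$. We want to send each $x$ to an end of an interval that works for it, so that the routes over any one edge have few destinations. A fixed direction will not do. If there are $n$ nested intervals, each working only for its own two ends, then either fixed direction gives $n$ destinations over the middle edge.

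Let each $x$ take the earliest-starting interval that works. Then few chosen intervals can both span a given stretch of the word and be chosen by a position inside it. Indeed, such intervals have few types at the borders of the stretch, and only the first interval of each type is ever chosen there.

We send $x$ to the right, with one exception. Suppose that some route starts before the interval of $x$, goes right, and at an edge past $x$ its interval has the same types as the interval of $x$. Then $x$ is sent to the left. In both directions, heavy congestion would produce a stretch of the kind just excluded. The same rule works in trees, with ``down'' in place of ``right''.

\subsection{The core result}

A \emph{graph tree} $(t,E)$ is a binary tree with a symmetric relation $E$ on its nodes. Let $\varphi[x,y_1,y_2]$ be a regular query. If $\varphi[x,y_1,y_2]$ holds and $(y_1,y_2)\in E$, then $x$ is a \emph{source}, and both $y_1$ and $y_2$ are \emph{witnesses} for $x$. A \emph{witness function} for a set $X$ of sources maps each $x\in X$ to one of its witnesses.

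\para{Guidance width}
A \emph{guide} consists of a nonempty set of starting nodes and one target node. Its \emph{support} is the union of the paths from the starting nodes to the target. A set of guides \emph{induces} the relation that pairs the starting nodes of each guide with its target. A partial function on nodes has \emph{guidance width} at most $m$ if it is induced by a set of guides that can be colored with $m$ colors, so that guides of the same color have node-disjoint supports.

\begin{theorem}[\cite{BL12}]\label{thm:width}
For each regular ternary query there is a number $m$ such that, in all graph trees, each set of sources admits a witness function of guidance width at most $m$.
\end{theorem}

We prove this with $m=43k^5$, where $k$ is the constant of Lemma~\ref{lem:types}. As in~\cite{BL12}, Theorem~\ref{thm:width} concerns binary trees, while Theorem~\ref{thm:main} concerns all trees.

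\subsection{From Theorem~\ref{thm:width} to Proposition~\ref{prop:test}}\label{sec:reduction}

Consider a data test over a regular query $\varphi$. View the input as a binary tree on the same nodes, and let $E$ be $\sim$ or $\not\sim$, according to the test. The selected nodes are then the sources. Let $m$ be given by Theorem~\ref{thm:width}.

We describe guides by set variables $S_i,T_i,C_i$, for $i=1,\dots,m$. Let $\rho[x,y]$ be the MSO formula saying that, for some $i$, we have $x\in S_i$ and $y\in T_i$, and every edge on the path from $x$ to $y$ in the binary tree has its lower node in $C_i$. Every function of guidance width at most $m$ is defined by $\rho$ for some values of these variables. Indeed, let $S_i$, $T_i$ and $C_i$ contain, respectively, the starting nodes, the targets, and the lower nodes of the support edges of the guides of color $i$. These supports are node-disjoint, so a path made of their edges stays in one of them.

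Next, let $\theta[x,y,Y]$ be the formula
\[
y\in Y\ \wedge\ \exists y'\in Y\ \big(\varphi[x,y,y']\vee\varphi[x,y',y]\big),
\]
with $y'\notin Y$ in place of $y'\in Y$ if the test uses $\not\sim$. When $Y$ is the class of $y$, this formula says that $y$ is a witness for $x$. The required class formula guesses the sets $S_i,T_i,C_i$ and states, for every class $Y$:
\begin{itemize}
\item[A.] If $\theta[x,y,Y]$, then $x\in X$.
\item[B.] For every $x\in X$ there is a node $y$ with $\rho[x,y]$.
\item[C.] If $x\in X$, $y\in Y$ and $\rho[x,y]$, then $\theta[x,y,Y]$.
\end{itemize}
Condition A says that all sources are in $X$. Conditions B and C imply that all nodes of $X$ are sources. Conversely, if $X$ is the set of sources, then B and C hold when $\rho$ defines the witness function from Theorem~\ref{thm:width}. This proves Proposition~\ref{prop:test}.

\section{Types and load}

From now on, fix a regular query $\varphi[x,y_1,y_2]$ and a graph tree $(t,E)$. The word \emph{edge} always refers to an edge of $t$.

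\subsection{Types}

Removing an edge splits the nodes into two \emph{sides}. The \emph{lower side} is a subtree, and the \emph{upper side} is its complement. The \emph{type} of a node $y$ in a side $A$ containing it is the triple of sets
\[
\{(u,v):\varphi[y,u,v]\},\qquad\{(u,v):\varphi[u,y,v]\},\qquad\{(u,v):\varphi[u,v,y]\},
\]
where $u,v$ range over the nodes outside $A$.

\begin{lemma}\label{lem:types}
There is a number $k$, depending only on $\varphi$, such that the nodes of any side have at most $k$ types in that side.
\end{lemma}

\begin{proof}
Take a deterministic bottom-up automaton, with states $Q$, that evaluates $\varphi$ on trees where the three variables are marked. Mark $y\in A$ by one of the variables, and leave the rest of $A$ unmarked. If $A$ is a lower side, record the state at its root. If $A$ is an upper side, record the set of states that lead to acceptance when put in place of the lower side. The three records, one for each variable, determine the type of $y$. So $k=8^{|Q|}$ suffices.
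\end{proof}

\subsection{Links}

A \emph{link} is the undirected path in $t$ between nodes $a,b$ with $(a,b)\in E$. The nodes $a,b$, which may be equal, are its \emph{ends}. The link \emph{serves} $x$ if $\varphi[x,a,b]$ or $\varphi[x,b,a]$. Since $E$ is symmetric, the witnesses for $x$ are precisely the ends of the links that serve $x$.

\begin{lemma}\label{lem:exchange}
Let $A,B$ be disjoint sides. Suppose that $a,a'$ have the same type in $A$, and $b,b'$ have the same type in $B$. Then a link with ends $a,b$ and a link with ends $a',b'$ serve the same nodes outside $A\cup B$.
\end{lemma}

\begin{proof}
For $x\notin A\cup B$ we have $\varphi[x,a,b]\Leftrightarrow\varphi[x,a',b]\Leftrightarrow\varphi[x,a',b']$. The same holds with the last two arguments swapped.
\end{proof}

The highest node of a link is its \emph{top}. The two downward paths from the top to the ends are its \emph{legs}. A leg without edges is called \emph{empty}.

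A link containing an edge $e$ has one end in each side of $e$. We call the types of these ends, in these sides, the \emph{upper type} and the \emph{lower type} of the link at $e$. If $f$ is above $e$, then the upper side of $f$ is contained in the upper side of $e$. So the definition of types gives:
\begin{equation}\label{eq:mono}
\parbox{0.84\textwidth}{If two links contain edges $f$ and $e$, with $f$ above $e$, and have the same upper type at $f$, then they have the same upper type at $e$.}
\end{equation}

\subsection{Load}

A partial function $w$ on nodes has \emph{load} at most $\ell$ if, for every edge $e$, it takes at most $\ell$ values on the nodes $x$ such that $e$ is on the path from $x$ to $w(x)$.

\begin{lemma}\label{lem:color}
A function of load at most $\ell$ has guidance width at most $3\ell+1$.
\end{lemma}

\begin{proof}
For each value $y$ of the function $w$, take the guide from $w^{-1}(y)$ to $y$. A support that contains a node $v$ either has target $v$, or contains one of the at most three edges at $v$. So each node is in at most $3\ell+1$ supports. Color the supports greedily, by increasing depth of their highest nodes. An earlier support that meets the current one contains the highest node of the current one. Hence at most $3\ell$ colors are forbidden at each step.
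\end{proof}

\section{Proof of Theorem~\ref{thm:width}}

Fix a set $X$ of sources; in this section, ``source'' means an element of $X$. By Lemma~\ref{lem:color}, it suffices to find a witness function of load at most $14k^5$.

\para{Choosing links}
Order the links by increasing depth of their tops, breaking ties arbitrarily. For a source $x$, let $p(x)$ be the first link that serves $x$. We say that $x$ \emph{uses} $p(x)$. By this choice,
\begin{equation}\label{eq:first}
\text{if $p(x)$ serves $x'$ and $p(x')$ serves $x$, then $p(x)=p(x')$.}
\end{equation}

Let $\tp(x)$ be the top of $p(x)$, and let $\ft(x)$ be the node of $p(x)$ closest to $x$. If these two nodes differ, then $\ft(x)$ lies on exactly one leg. It cuts the edges of this leg into a nonempty upper part $U(x)$ and a possibly empty lower part $D(x)$, as in the picture. If $\ft(x)=\tp(x)$, we put $U(x)=D(x)=\emptyset$.

\begin{center}
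\begin{tikzpicture}[scale=0.7]
\draw (-2,-2) node[below]{end} -- (0,0) node[above]{$\tp(x)$};
\draw[very thick] (0,0) -- node[above right]{$U(x)$} (1.5,-1.5)
  -- node[above right]{$D(x)$} (3,-3) node[below]{end};
\draw[dashed] (1.5,-1.5) -- (0.7,-3) node[below]{$x$};
\fill (0,0) circle (2.5pt) (1.5,-1.5) circle (2.5pt);
\node[left] at (1.35,-1.55) {$\ft(x)$};
\end{tikzpicture}
\end{center}

No edge of $p(x)$ separates $x$ from $\ft(x)$. Therefore $x$ is in the lower side of each edge of $U(x)$, and in the upper side of each edge of $D(x)$.

\begin{lemma}\label{lem:chosen}
Fix edges $e$ and $f$.
\begin{itemize}
\item[(a)] The sources $x$ with $e$ on the path from $x$ to $\ft(x)$ use at most $2k$ links.
\item[(b)] Among the sources $x$ with $f\in U(x)$ and $e\in D(x)$, the link $p(x)$ is determined by its upper type at $f$ and its lower type at $e$.
\end{itemize}
\end{lemma}

\begin{proof}
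(a) Such a source lies in one side of $e$, and its link lies entirely in the other. If two such sources lie in the same side and have the same type there, then each is served by the link of the other. Apply~\eqref{eq:first}.

(b) The upper side of $f$ and the lower side of $e$ are disjoint, and these sources lie in neither. Apply Lemma~\ref{lem:exchange} and~\eqref{eq:first}.
\end{proof}

\para{The rule}
We classify the sources as \emph{ascending} or \emph{descending}, by induction on the depth of their feet. A source $x$ is \emph{blocked} by a source $x'$ at an edge $e\in D(x)\cap D(x')$ if
\begin{itemize}
\item $\ft(x')\le\tp(x)$ and $x'$ is descending; and
\item $p(x)$ and $p(x')$ have the same upper type and the same lower type at $e$.
\end{itemize}
The source $x$ is ascending if it is blocked or if $\ft(x)=\tp(x)$. Otherwise it is descending. The induction is well founded, because blocking requires $\ft(x')\le\tp(x)<\ft(x)$.

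\begin{lemma}\label{lem:down}
For every edge $e$, the descending sources $x$ with $e\in D(x)$ use at most $k^3$ links.
\end{lemma}

\begin{proof}
Group these sources by the two types of their link at $e$. There are at most $k^2$ groups. We show that a group $W$ uses at most $k$ links.

The tops and feet of all sources in $W$ lie on the path from the root to $e$. Choose $x_0\in W$ with the lowest top, and let $f$ be the edge that leaves $\tp(x_0)$ downwards along this path. Every $x\in W$ satisfies
\[
\tp(x)\le\tp(x_0)<\ft(x).
\]
The first inequality holds by the choice of $x_0$, and the second because otherwise $x$ would block $x_0$ at $e$. Thus $f\in U(x)$ for all $x\in W$. The lower type at $e$ is fixed, so by Lemma~\ref{lem:chosen}(b) the link $p(x)$ is determined by its upper type at $f$.
\end{proof}

\begin{lemma}\label{lem:up}
For every edge $f$, the ascending sources $x$ with $f\in U(x)$ use at most $k^5$ links.
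\end{lemma}

\begin{proof}
Each such $x$ has $\ft(x)\ne\tp(x)$, so it is blocked. Choose a source $x'$ that blocks it, at an edge $e_x$, and put $q_x=p(x')$. The path $D(x')$ starts at or above $\tp(x)$ and contains $e_x$, so it contains $f$. By Lemma~\ref{lem:down}, there are at most $k^3$ possibilities for $q_x$. Note also that $q_x$ precedes $p(x)$ in the order on links, since $\tp(x')<\ft(x')\le\tp(x)$.

Group the sources by $q_x$ and by the upper type of $p(x)$ at $f$. There are at most $k^4$ groups. We show that a group $W$, with common link $q=q_x$, uses at most $k$ links.

The edges $e_x$, for $x\in W$, lie on $q$ below $f$, and hence on one downward path. Let $e=e_{x_0}$ be the highest of them. Take any $x\in W$. The edge $e$ is on the path from $f$ to $e_x$, so it belongs to $U(x)$ or to $D(x)$. By~\eqref{eq:mono}, the link $p(x)$ has the same upper type at $e$ as $p(x_0)$, and therefore as $q$. It also has the same lower type at $e_x$ as $q$.

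Suppose that $e\in U(x)$. Then $x$ lies neither in the upper side of $e$ nor in the lower side of $e_x$. Lemma~\ref{lem:exchange}, applied to these two disjoint sides, shows that $q$ serves $x$. This is impossible, because $q$ precedes $p(x)$.

Hence $f\in U(x)$ and $e\in D(x)$ for all $x\in W$. The upper type at $f$ is fixed, so by Lemma~\ref{lem:chosen}(b) the link $p(x)$ is determined by its lower type at $e$.
\end{proof}

\para{Choosing legs}
An ascending source can now reach the top of its link. From there it must continue to an end. Put $c=2k^5+k^2$.

\begin{lemma}\label{lem:legs}
One can choose a leg in every link used by an ascending source, so that each edge is on at most $c$ chosen legs.
\end{lemma}

\begin{proof}
If a link has an empty leg, choose that leg. Let $P$ be the set of the remaining links used by ascending sources.

We first show that a node $z$ is the top of at most $c$ links from $P$. Each such link contains both edges $e_1,e_2$ from $z$ to its children. Let $A_1,A_2$ be the lower sides of these edges, and let $x$ be an ascending source that uses such a link. If $x\in A_i$, then $e_i\in U(x)$. By Lemma~\ref{lem:up}, these sources account for at most $2k^5$ links. The sources outside $A_1\cup A_2$ account for at most $k^2$ links, by Lemma~\ref{lem:exchange} and~\eqref{eq:first}.

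Now process the links of $P$ in order, maintaining the bound $c$ on every edge. Let the current link have top $z$. An earlier chosen leg that contains $e_1$ or $e_2$ either starts at $z$ or contains the edge above $z$. There are at most $c-1$ legs of the first kind and at most $c$ of the second, and none contains both $e_1$ and $e_2$. So some $e_i$ is on at most $c-1$ earlier legs. Choose the leg through $e_i$. An earlier leg starts no deeper than $z$, so if it shares an edge with the new leg, then it contains $e_i$. The bound is therefore preserved.
\end{proof}

\para{The witness function}
If $x$ is descending, let $w(x)$ be the end of $p(x)$ on the leg that contains $\ft(x)$. If $x$ is ascending, let $w(x)$ be the end on the chosen leg of $p(x)$. In both cases $w(x)$ is a witness for $x$.

Fix an edge $e$. If $e$ is on the path from $x$ to $w(x)$, then one of the following four cases holds. The table bounds the number of links $p(x)$ in each case.

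\begin{center}
\begin{tabular}{lcl}
$e$ is between $x$ and $\ft(x)$ & $2k$ & Lemma~\ref{lem:chosen}(a)\\
$x$ is descending and $e\in D(x)$ & $k^3$ & Lemma~\ref{lem:down}\\
$x$ is ascending and $e\in U(x)$ & $k^5$ & Lemma~\ref{lem:up}\\
$x$ is ascending and $e$ is on the chosen leg of $p(x)$ & $2k^5+k^2$ & Lemma~\ref{lem:legs}
\end{tabular}
\end{center}

The total is at most $7k^5$ links, each with at most two ends. So $w$ has load at most $14k^5$, and by Lemma~\ref{lem:color} its guidance width is at most $42k^5+1\le43k^5$. This proves Theorem~\ref{thm:width}, and with it Theorem~\ref{thm:main}.\qed

\section{Applications}

The inexpressibility result in~\cite{BL12} relies on a version of Theorem~\ref{thm:main} for nodes that carry several data values. We finish by deriving that version too.

\para{Arbitrary relations}
Theorem~\ref{thm:width} remains true when $E$ is not symmetric. Let $\preceq$ be the document order on nodes, which is linear and MSO-definable. Apply the theorem to the query $\varphi\wedge y_1\preceq y_2$ and the symmetric closure of $E\cap{\preceq}$. This handles the sources that have a pair of witnesses with $y_1\preceq y_2$. Treat the other sources in the same way, using $\succeq$ and fresh colors.

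\para{Multiple attributes}
Let each node $y$ carry values $d_1(y),\dots,d_n(y)$, and let a data test compare $d_i(y_1)$ with $d_j(y_2)$. A class automaton now checks its class condition once for each value $d$, with the sets $Y_h=d_h^{-1}(d)$ marked for $h=1,\dots,n$.

Let $E$ consist of the pairs that pass the comparison. In Section~\ref{sec:reduction}, replace $\theta$ by the two formulas
\[
y\in Y_i\wedge\exists y'\in Y_j\ \varphi[x,y,y']
\qquad\text{and}\qquad
y\in Y_j\wedge\exists y'\in Y_i\ \varphi[x,y',y],
\]
with $y'\notin$ in place of $y'\in$ for an inequality test. Condition A is imposed for both formulas, and condition B is unchanged. The automaton also guesses, for each $x\in X$, whether its target plays the role of $y_1$ or of $y_2$. In condition C it uses the first formula and $Y=Y_i$ in the former case, and the second formula and $Y=Y_j$ in the latter. The rest of the proof is the same.

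\end{document}
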